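\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\title[An irrational Seshadri constant from one substitution]
{An irrational Seshadri constant\\ from one substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Laface and Ugaglia proved that $9H-3(E_1+\cdots+E_5)-2(E_6+\cdots+E_9)$
has Seshadri constant $2\sqrt5$ at a very general point of the plane
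blown up at nine very general points. We give a short proof of this
theorem and of their theorem on dihedral orbits in $\PP^1\times\PP^1$.
The orbit theorem follows from one substitution in polynomials of two
variables: a limit of the substitution splits off a factor, and its
iterates give an infinite descent. A monomial change of variables on the
four-nodal quartic del Pezzo surface then gives the result on the
blown-up plane.
\end{abstract}
\maketitle

\section*{Introduction}
Whether a one-point Seshadri constant can be irrational was for a long
time an open question \cite[Remark~5.1.13]{Lazarsfeld}. On a surface, an
example requires $\eps(L;x)=\sqrt{L^2}$, so one has to exclude
unexpectedly singular curves in all multiples of $L$. On blow-ups of the
plane, examples were first derived from conjectures on linear systems and
negative curves \cite{DKMS,HanumanthuHarbourne}.

Laface and Ugaglia \cite{LU} found an unconditional example. Their proof
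has three parts. They iterate de Jonqui\`eres maps to obtain an irrational
nef class on the blow-up of $\PP^1\times\PP^1$ at a special dihedral
orbit. They reflect this class in a $(-4)$-curve, following Dionne and
Roth \cite{DionneRoth} and Petrakiev \cite{Petrakiev}; for this they
compute the normal bundle of the curve in a threefold. Finally they
resolve the dihedral quotient, contract the resolution to the plane,
determine the class of the polarization, and reduce it by Cremona maps.

Malara, Merta, Szpond, and Zieli\'nski \cite{MMSZ} carry out the same
three steps for dihedral groups of order $2n$, with $n\geq5$ odd.
Rollenske \cite{Rollenske} obtains irrational Seshadri constants on other
surfaces from cyclic covers and the recent proof of Nagata's conjecture
\cite{OpenAI,Tevelev}. We know of no proof of the two theorems below other
than that of \cite{LU} and its extension in \cite{MMSZ}.

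We keep the orbits, the special curve, and the de Jonqui\`eres map of
\cite{LU}, and replace the second and third parts of the argument. The
first new observation is that the de Jonqui\`eres map already contains the
reflection. As the orbit approaches the special curve, the map collapses
the surface onto that curve, and counting the roots of a polynomial in one
variable shows how often the curve splits off. No threefold or normal
bundle is needed. The residual curves satisfy a linear relation that
reduces the first part to the descent $(a,b)\mapsto(b,3b-a)$. The second
observation is that the divisor in question is three times the
anticanonical class of a quartic del Pezzo surface, with four double
points imposed. For the quotient of $\PP^1\times\PP^1$ by inversion, these
points can be placed so that they just cut the corners off a Newton
polygon. Thus the dihedral quotient, its resolution, its plane model, and
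the Cremona reduction are not needed either.

We work over $\CC$. A property holds at a very general point of an
irreducible variety if it holds away from countably many proper closed
subsets. Let $L$ be ample on a smooth projective surface, and let $\pi$ be
the blow-up of $\ell$ distinct points, with exceptional divisor $E$. The
Seshadri constant $\eps$ of $L$ at these points is the largest $e$ for
which $\pi^*L-eE$ is nef. Nef classes have nonnegative square, so
$\eps\leq\sqrt{L^2/\ell}$. Given a primitive fifth root of unity $\zeta$
and a real number $u>1$, let $G$ be the dihedral group of order ten acting
on $\mathbb F_0=\PP^1\times\PP^1$ through
\begin{equation}\label{eq:action}
r(x,z)=(\zeta x,\zeta^3z),\qquad s(x,z)=(u/x,u^3/z).
\end{equation}

\begin{maintheorem}[Laface--Ugaglia]\label{thm:orbit}
The bundle $\OO_{\mathbb F_0}(1,1)$ has Seshadri constant $1/\sqrt5$ both
at a very general free orbit of $G$ and at ten very general points.
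\end{maintheorem}

\begin{maintheorem}[Laface--Ugaglia]\label{thm:plane}
Let $X_9$ be the blow-up of $\PP^2$ at nine very general points, with line
class $H$ and exceptional curves $E_1,\ldots,E_9$. Then
\[
L=9H-3(E_1+\cdots+E_5)-2(E_6+\cdots+E_9)
\]
is ample, and $\eps(L;x)=2\sqrt5$ for very general $x\in X_9$.
\end{maintheorem}

Section~\ref{sec:one} treats the substitution, the descent, and the limit,
and deduces Theorem~\ref{thm:orbit}. Section~\ref{sec:two} introduces the
nodal del Pezzo surface and proves Theorem~\ref{thm:plane}. We use only
textbook facts about surfaces. References to \cite{LU} record the origin
of an idea, and no result of that paper is assumed.

\section{Proof of Theorem~\ref{thm:orbit}}\label{sec:one}
From now on we use $u^{-1/2}x$ and $u^{3/2}/z$ as coordinates, and call
them $x$ and $z$ again. Then \eqref{eq:action} reads
\[
r(x,z)=(\zeta x,\zeta^2z),\qquad s(x,z)=(1/x,1/z).
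\]

\subsection{The substitution}
Let $a,b,m$ be integers. A polynomial $f\in\CC[x,z]$ has \emph{type
$(a,b;m)$} on a finite set if $f\neq0$, $\deg_xf\leq a$, $\deg_zf\leq b$,
and $f$ vanishes to order at least $m$ at each point of the set. This
forces $a,b\geq0$. For $c,d\in\CC^*$ with $c^5\neq1$, put
\[
Z(c,d)=\{(\omega,\omega^2),\ (\omega c,\omega^2d):\omega^5=1\}.
\]
These ten points have distinct first coordinates. The map
$(x,z)\mapsto(1/z,x)$ sends $Z(c,d)$ to $Z(1/d,c)$, because
$(\omega^{-2})^2=\omega$. Hence replacing $f$ by $x^bf(z,1/x)$ turns
\begin{equation}\label{eq:exchange}
\text{type $(a,b;m)$ on $Z(c,d)$}\quad\text{into}\quad
\text{type $(b,a;m)$ on $Z(1/d,c)$.}
\end{equation}

On $Z(c,d)$ the functions $x^3z$ and $x^2/z$ agree, respectively, with
\begin{equation}\label{eq:AB}
A(x)=1+(c^3d-1)\,\frac{x^5-1}{c^5-1},\qquad
B(x)=1+\Bigl(\frac{c^2}{d}-1\Bigr)\frac{x^5-1}{c^5-1}.
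\end{equation}
Set
\[
P=x^2-Az,\qquad Q=B-x^3z,\qquad \Delta=AB-x^5.
\]
Our substitution is $z\mapsto P/Q$, a M\"obius transformation over $\CC(x)$
with determinant $-\Delta$. It is the inverse of the de Jonqui\`eres map of
\cite[Lemma~1.1]{LU} for the weight $w=2$.

\begin{lemma}\label{lem:substitution}
Suppose that $d\notin\{c^2,c^{-3}\}$ and that $f$ has type $(a,b;m)$ on
$Z(c,d)$, with $m\geq0$. Then
\[
g=\Delta^{-m}\,Q^b\,f(x,P/Q)
\]
is a polynomial of type $(a+5b-10m,\,b;\,b-m)$ on $Z(c,1/(cd))$.
\end{lemma}

\begin{proof}
By the hypothesis on $d$, the polynomial $\Delta$ has degree ten. It
vanishes at the ten first coordinates of $Z(c,d)$, so these are all its
roots and they are simple. In particular the substitution is invertible,
and $F=Q^bf(x,P/Q)$ is a nonzero polynomial with $\deg_xF\leq a+5b$ and
$\deg_zF\leq b$.

For $(x_0,z_0)\in Z(c,d)$ we have
\[
P(x_0,z)=z_0\,Q(x_0,z)=x_0^2\,(1-x_0z_0z).
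\]
Thus $x-x_0$ divides $P-z_0Q$, and $Q$ vanishes at
$p'=(x_0,1/(x_0z_0))$. The Taylor expansion of $f$ at $(x_0,z_0)$ gives
\[
F=\sum_{i+j\geq m,\ j\leq b}f_{ij}\,(x-x_0)^i\,(P-z_0Q)^j\,Q^{b-j}.
\]
Each term is divisible by $(x-x_0)^m$, and the quotient vanishes at $p'$ to
order at least $(i+j-m)+(b-j)\geq b-m$. So $\Delta^m$ divides $F$. Since
the ten points $p'$ form $Z(c,1/(cd))$, the quotient $g$ has the stated
type.
\end{proof}

\subsection{The descent}
Put $\lambda=(3+\sqrt5)/2$, so that $\lambda+\lambda^{-1}=3$. The next
lemma is the only case we need of the nefness statement
\cite[Proposition~1.3]{LU}. The underlying iteration of classes is due to
Dionne and Roth \cite{DionneRoth}.

\begin{lemma}\label{lem:descent}
Let $c>d>1$ be real numbers. If there is a polynomial of type $(a,b;m)$ on
$Z(c,d)$ with $a+b=5m$, then $a\leq\lambda b$.
\end{lemma}

\begin{proof}
Among all counterexamples, for all $c>d>1$, take one with $a$ minimal.
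Lemma~\ref{lem:substitution} applies because $c^{-3}<d<c^2$. Followed by
\eqref{eq:exchange}, it gives a polynomial of type
\[
(b,\,3b-a;\,b-m)\quad\text{on}\quad Z(cd,c).
\]
Here $cd>c>1$ and $b+(3b-a)=5(b-m)$. From $a>\lambda b$ we get
$\lambda(3b-a)<\lambda(3-\lambda)b=b$, so this is again a counterexample.
But $b<a$.
\end{proof}

\subsection{The limit of the substitution}
When $d=c^{-3}$, the set $Z(c,d)$ lies on the curve $x^3z=1$ and the
substitution degenerates. This takes the place of the reflection and the
normal-bundle computation in \cite[Lemmas~1.4 and~1.5]{LU}.

\begin{lemma}\label{lem:limit}
Let $n,m$ be positive integers with $5m\geq2n$. If every $Z(c,d)$ carries a
polynomial of type $(n,n;m)$, then $Z(2,1/8)$ carries one that is divisible
by $(x^3z-1)^{5m-2n}$.
\end{lemma}

\begin{proof}
Take $c=2$ and a sequence $d_j\to1/8$ with $1/8<d_j<1$. Let $f_j$ have type
$(n,n;m)$ on $Z(2,d_j)$, and let $g_j$ be its transform under
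Lemma~\ref{lem:substitution}. After rescaling $f_j$ and $g_j$ separately
and passing to a subsequence, we may assume that they converge to nonzero
polynomials $f$ and $g$. Then $f$ has type $(n,n;m)$ on $Z(2,1/8)$, and
$\deg_xg\leq6n-10m$. Write
\[
f=(x^3z-1)^\mu\,\tilde f,\qquad g=(z-x^2)^\kappa\,\tilde g,
\]
with $\mu$ and $\kappa$ maximal. The degree in $x$ gives
$\kappa\leq3n-5m$, so it suffices to prove that $\mu\geq n-\kappa$.

Choose $\xi\in\CC^*$ with $\xi^5\notin\{1,32\}$,
$\tilde f(\xi,\xi^{-3})\neq0$, and $\tilde g(\xi,\xi^2)\neq0$. This
excludes only finitely many values. Restrict $f_j,g_j,f,g$ to $x=\xi$ and
regard them as binary forms of degree $n$. For large $j$ they are all
nonzero, so each has $n$ roots in $\PP^1$, counted with multiplicity. The
roots of $f_j$ and $g_j$, suitably numbered, converge to those of $f$ and
$g$. Exactly $\mu$ roots of $f_j$ tend to $\xi^{-3}$, and exactly $\kappa$
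roots of $g_j$ tend to $\xi^2$.

The M\"obius map $M_j(z)=P_j(\xi,z)/Q_j(\xi,z)$ attached to $(2,d_j)$ is
invertible, and it sends the roots of $g_j$ to those of $f_j$, preserving
multiplicities. By \eqref{eq:AB} we have $A_j\to1$ and $B_j\to x^5$, so
\[
P_j(\xi,z)\longrightarrow\xi^2-z,\qquad
Q_j(\xi,z)\longrightarrow\xi^3(\xi^2-z).
\]
Hence $M_j(z_j)\to\xi^{-3}$ whenever $z_j$ converges in $\PP^1$ to a point
other than $\xi^2$. This applies to $n-\kappa$ of the roots of $g_j$, and
therefore $\mu\geq n-\kappa$.
\end{proof}

\subsection{Conclusion of the proof}
The last two lemmas give the inequality on which both theorems rest.

\begin{proposition}\label{prop:inequality}
For very general $(p,q)\in(\CC^*)^2$ and all positive integers $n,m$ with
$n<\sqrt5\,m$, there is no polynomial of type $(n,n;m)$ on the orbit
$G\cdot(p,q)$.
\end{proposition}

\begin{proof}
The scaling $(x,z)\mapsto(px,qz)$ takes this orbit to $Z(p^2,q^2)$. Fix $n$
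and $m$. The pairs $(c,d)$ for which $Z(c,d)$ carries a polynomial of type
$(n,n;m)$ form a Zariski closed set, defined by the minors of the matrix of
vanishing conditions. It suffices to show that some pair lies outside it.

Suppose not, and put $t=5m-2n>0$. Divide the polynomial of
Lemma~\ref{lem:limit} by $(x^3z-1)^t$. As the curve $x^3z=1$ is smooth, the
quotient has type $(n-3t,n-t;m-t)$ on $Z(2,1/8)$. By \eqref{eq:exchange} we
obtain a polynomial of type
\[
(3n-5m,\ 7n-15m;\ 2n-4m)\quad\text{on}\quad Z(8,2).
\]
The first two entries add up to five times the third. So
Lemma~\ref{lem:descent} gives $3n-5m\leq\lambda(7n-15m)$, that is,
\[
n\geq\frac{15\lambda-5}{7\lambda-3}\,m=\sqrt5\,m,
\]
a contradiction.
\end{proof}

The passage from empty linear systems to nefness is standard; compare
\cite[Section~2]{Rollenske}.

\begin{lemma}\label{lem:criterion}
Let $L$, $\pi$, $E$, and $\ell$ be as in the introduction, and put
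$e=\sqrt{L^2/\ell}$. If $|k\pi^*L-mE|$ is empty for all positive integers
$k,m$ with $m>ek$, then $\eps=e$.
\end{lemma}

\begin{proof}
We must show that $N=\pi^*L-eE$ is nef. Suppose that $N\cdot C<0$ for a
curve $C$. Since $N^2=0$, for small rational $\delta>0$ the class
$N-\delta C$ has positive square and positive intersection with $\pi^*L$.
The same then holds for $\pi^*L-e'E-\delta C$, with $e'$ rational and
slightly larger than $e$. By Riemann--Roch, a positive multiple of this
class is effective. Hence so is a positive multiple of $\pi^*L-e'E$,
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
For a very general orbit, apply Proposition~\ref{prop:inequality} and
Lemma~\ref{lem:criterion} with $e=\sqrt{2/10}$. For each pair with
$n<\sqrt5\,m$, the ten-tuples of distinct points of $\CC^2$ that carry a
polynomial of type $(n,n;m)$ form a closed set. It misses a very general
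orbit, so it is proper. Thus Lemma~\ref{lem:criterion} also applies to ten
very general points.
\end{proof}

\section{Proof of Theorem~\ref{thm:plane}}\label{sec:two}
For a sequence of ten point blow-ups of $\PP^2$, possibly with infinitely
near centers, we write $E_i$ for the total transform of the $i$th
exceptional curve. We define $L$ by the formula in
Theorem~\ref{thm:plane}, which we rewrite as
\begin{equation}\label{eq:L}
L=3(3H-E_1-\cdots-E_5)-2(E_6+\cdots+E_9).
\end{equation}

\subsection{The nodal quartic del Pezzo surface}
We first find one configuration on which the relevant linear systems are
empty.

\begin{proposition}\label{prop:special}
There is a sequence of ten point blow-ups of $\PP^2$ for which
$|kL-mE_{10}|$ is empty for all positive integers $k,m$ with
$m>2\sqrt5\,k$.
\end{proposition}

\begin{proof}
Let $S=\PP^1\times\PP^1$, with coordinates $(v,w)$, and let $W$ be its
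quotient by $\iota(v,w)=(1/v,1/w)$. The four fixed points $(\pm1,\pm1)$
give four ordinary double points of $W$, and $S\to W$ is \'etale
elsewhere. So $-K_W$ is Cartier and pulls back to $\OO_S(2,2)$; it is
therefore ample of square four. Its pullback to the minimal resolution
$\widetilde W$ is $-K_{\widetilde W}$. A smooth projective surface with nef
and big anticanonical class is $\mathbb F_0$, $\mathbb F_2$, or the result
of $9-K^2$ successive point blow-ups of $\PP^2$
\cite[Section~8.1]{Dolgachev}. Hence $\widetilde W$ arises from five
blow-ups of $\PP^2$, and $-K_{\widetilde W}=3H-E_1-\cdots-E_5$.

The other five centers lie over smooth points of $W$, where we can use
local coordinates from $S$. For $E_6$ and $E_7$, blow up the image of
$(0,0)$ and then the tangent direction of $w=0$ there. For $E_8$ and $E_9$,
blow up the image of $(\infty,0)$ and then the tangent direction of
$v=\infty$ there. The order of vanishing along $E_7$ is then the monomial
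valuation with weights $(1,2)$ in $(v,w)$. The order along $E_9$ is the
monomial valuation with weights $(2,1)$ in $(1/v,w)$.

For the last center, consider the surjective map of tori
\[
\varphi(x,z)=(xz^2,\,x^2/z),\qquad\text{which satisfies}\quad
\varphi\circ r=\varphi,\quad \varphi\circ s=\iota\circ\varphi.
\]
Choose $(p,q)$ as in Proposition~\ref{prop:inequality} such that
$y=\varphi(p,q)$ is not fixed by $\iota$, and blow up the image of $y$.

Suppose that $C\in|kL-mE_{10}|$. By \eqref{eq:L} and the normality of $W$,
the effective divisor
\[
C+2k(E_6+\cdots+E_9)+mE_{10}
\]
is the pullback of a member of $|-3kK_W|$. It contains each of the curves
$E_7$ and $E_9$ at least $4k$ times, since $E_6\geq E_7$ and $E_8\geq E_9$.
The pullback of the same member to $S$ is $\iota$-invariant of bidegree
$(6k,6k)$. It is thus defined by a nonzero Laurent polynomial
\[
h=\sum_{|i|,|j|\leq3k}h_{ij}\,v^iw^j,\qquad h\circ\iota=\pm h,
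\]
which vanishes to order at least $m$ at $y$ and $\iota(y)$. The local
equations at $(0,0)$ and $(\infty,0)$ are $v^{3k}w^{3k}h$ and
$v^{-3k}w^{3k}h$. The orders along $E_7$ and $E_9$ therefore give
\[
(3k+i)+2(3k+j)\geq4k,\qquad 2(3k-i)+(3k+j)\geq4k
\]
whenever $h_{ij}\neq0$. The support of $h$ is symmetric about the origin,
so on it
\[
|i+2j|\leq5k,\qquad |2i-j|\leq5k.
\]
Now $\varphi^*(v^iw^j)=x^{i+2j}z^{2i-j}$, and $\varphi$ maps $G\cdot(p,q)$
to $\{y,\iota(y)\}$. Hence $(xz)^{5k}\varphi^*h$ is a polynomial of type
$(10k,10k;m)$ on $G\cdot(p,q)$. Proposition~\ref{prop:inequality} gives
$10k\geq\sqrt5\,m$, that is, $m\leq2\sqrt5\,k$.
\end{proof}

\subsection{The passage to very general points}
It remains to deform the centers and to check ampleness. Both steps are
routine, and we argue as in \cite[Section~2.2]{LU}.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The cubic through the nine points is irreducible and its strict transform
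$\Gamma$ has square zero, so $\Gamma$ is nef. The class
$N=3H-E_1-\cdots-E_5$ is pulled back from an ample class on a smooth
quartic del Pezzo surface. It is thus positive on all irreducible curves
except $E_6,\ldots,E_9$, on which it is zero and $\Gamma$ is positive. So
$L=2\Gamma+N$ is positive on every curve. As $L^2=20$, it is ample by the
Nakai--Moishezon criterion.

Sequences of ten point blow-ups of $\PP^2$ are the fibers of a smooth
projective family over an irreducible base: inductively, the base for $i+1$
blow-ups is the total space of the family for $i$ blow-ups. The classes $H$
and $E_i$ come from line bundles on the family, and the ten-tuples of
distinct points of $\PP^2$ form a dense open subset of the base. Let $k,m$
be positive integers with $m>2\sqrt5\,k$. By
Proposition~\ref{prop:special} and the semicontinuity of $h^0$, the system
$|kL-mE_{10}|$ is empty for all ten-tuples outside a proper closed subset
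$\Sigma_{k,m}\subset(\PP^2)^{10}$.

For very general $(p_1,\ldots,p_9)$, none of the countably many sets
$\Sigma_{k,m}$ contains $\{(p_1,\ldots,p_9)\}\times\PP^2$. All these
systems are then empty when the tenth point is a very general $x\in X_9$.
Lemma~\ref{lem:criterion}, with $\ell=1$, gives
$\eps(L;x)=\sqrt{20}=2\sqrt5$.
\end{proof}

\end{document}
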